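\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\da}{\delta\alpha}
\newcommand{\ob}{\overline{\eta}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\bf Exact Graviton and Ghost Propagators in the $(\alpha,\beta)$ Family\\ of de Sitter Breaking Gauges}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
ABSTRACT
\end{center}

We obtain the graviton and ghost propagators on $D$-dimensional de Sitter
space for all $\alpha$ and all $\beta\neq2$ in the gauges of Glavan, Miao,
Prokopec and Woodard. The dependence on $\beta$ was previously known only to
first order in $\beta-1$. The exact result consists of derivatives of single
integrals with elementary integrands, and of one double integral with a
hypergeometric integrand. In $D=4$ it is elementary for
$\beta=\frac32,\frac53,\frac74,\dots$ We also show that all graviton modes
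remain bounded at late times if and only if $\beta<2-\frac{2}{D-1}$.

\section{Introduction}

Graviton loops on de Sitter background induce secular corrections to mode
functions and exchange potentials \cite{MW,GMPWcoulomb,WW}. Nearly all such
results were derived in the de Sitter breaking gauge of Tsamis and Woodard
\cite{TW,Wrev}, and the one recomputation in a de Sitter invariant gauge found
a different coefficient \cite{GMPWphoton}. It has been proposed to remove the
gauge dependence by including correlations with the source and the observer
\cite{MPW}. On flat space that proposal was tested with Capper's propagator
\cite{Capper}, which is exact in two gauge parameters $\alpha$ and $\beta$.

Glavan, Miao, Prokopec and Woodard \cite{GMPW} extended these gauges to de
Sitter. They found the propagator to first order in $\da\equiv\alpha-1$ and
$\delta\beta\equiv\beta-1$, in terms of convolutions, some of which were
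evaluated only as double power series. They left the all-orders problem open.
Glavan \cite{Glavan} has since solved the line $\beta=1$ for every $\alpha$,
and his propagator has been used to show that $\alpha$ cancels from the
corrected scalar field equation \cite{GMPWalpha}. The dependence on $\beta$
has remained at first order \cite{GMPWlegs}. Here we solve the whole family,
and we evaluate every convolution in the answer as a parameter integral in
position space.

Section~\ref{gauges} defines the gauges and the operators we need.
Section~\ref{solution} derives the propagators, which are equations
(\ref{main}) and (\ref{ghost}), and determines their behavior at late times.
Section~\ref{discussion} discusses the results. The boundary conditions, the
integrals and the infrared prescription are treated in the Appendix,
section~\ref{appendix}.

\section{The Gauges and Their Operators}\label{gauges}

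The metric is $a^2(\eta_{\mu\nu}+\kappa h_{\mu\nu})$ with $a=-1/H\eta$ and
spacelike signature. Indices are moved with $\eta_{\mu\nu}$, and
$\tr\,h\equiv\eta^{\mu\nu}h_{\mu\nu}$. The gauge fixing term of \cite{GMPW} is
$-\frac1{2\alpha}a^{D-2}(F_\beta h)^\mu(F_\beta h)_\mu$, where
\begin{equation}
(F_\beta h)_\mu=\partial^\nu h_{\mu\nu}+\frac{D-2}{\eta}\,h_{\mu0}
-\frac\beta2\,\partial_\mu\tr\,h\;.
\end{equation}
A star denotes the transpose with respect to the measure $a^{D-2}d^Dx$. For
example, the gradient $\partial$ has transpose
$\partial^*\xi=-a^{2-D}\partial^\mu(a^{D-2}\xi_\mu)$. The quadratic Lagrangian
is $\frac12a^{D-2}h\,\mathcal D_{\alpha\beta}h$, with
\begin{equation}
\mathcal D_{\alpha\beta}=\mathcal E-\frac1\alpha F_\beta^*F_\beta\;,\qquad
\mathcal EZ=0\;,\qquad
(Z\xi)_{\mu\nu}\equiv2\partial_{(\mu}\xi_{\nu)}+\frac2\eta\,\eta_{\mu\nu}\xi_0\;.
\label{kinetic}
\end{equation}
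Here $\mathcal E=\mathcal E^*$ is the linearized Einstein operator and $Z$
generates gauge transformations. The ghost operator is $Q_\beta=F_\beta Z$.

To an operator $\mathcal O$ we assign the kernel
\begin{equation}
\langle\mathcal O\rangle(x;x')\equiv\mathcal O\,\frac{i\delta^D(x-x')}{a^{D-2}}\;.
\end{equation}
Transposition interchanges $x$ and $x'$. For differential operators $O_1$ and
$O_2$ one has $\langle O_1\mathcal OO_2^*\rangle=O_1O_2'\langle\mathcal O\rangle$,
where a primed operator acts on $x'$. The graviton propagator is the kernel of
$G_{\alpha\beta}\equiv\mathcal D_{\alpha\beta}^{-1}$, with Bunch-Davies
boundary conditions. As section~\ref{contour} explains, these conditions make
every inverse below two-sided and unique at each spatial momentum $\vec k\ne0$.

For $\alpha=\beta=1$ the propagator is \cite{TW,Wrev}
\begin{align}
i\bigl[{}_{\mu\nu}\Delta^0_{\rho\sigma}\bigr]={}&
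\Bigl(2\ob_{\mu(\rho}\ob_{\sigma)\nu}-\frac{2\,\ob_{\mu\nu}\ob_{\rho\sigma}}{D-3}\Bigr)i\Delta_A
-4\delta^0_{(\mu}\ob_{\nu)(\rho}\delta^0_{\sigma)}\,i\Delta_B\nonumber\\
&+\frac{2E_{\mu\nu}E_{\rho\sigma}}{(D-2)(D-3)}\,i\Delta_C\;,\label{simple}
\end{align}
with $\ob_{\mu\nu}=\eta_{\mu\nu}+\delta^0_\mu\delta^0_\nu$ and
$E_{\mu\nu}=\ob_{\mu\nu}+(D-3)\delta^0_\mu\delta^0_\nu$. The scalars $A$, $B$
and $C$ have squared masses $0$, $(D-2)H^2$ and $2(D-3)H^2$.

\section{The Exact Solution}\label{solution}

We first use flat space to identify the right variables. We then set up an
algebra of scalar Green's functions, list the integrated propagators it
requires, and invert the graviton and ghost operators. The section ends with
checks, special gauges and the late time limit.

\subsection{A Guide from Flat Space}

Define
\begin{equation}
\lambda\equiv\frac{\beta-1}{2-\beta}\;,\qquad 1+\lambda=\frac1{2-\beta}\;.
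\end{equation}
In this variable Capper's propagator \cite{Capper,GMPW} is the following
operator acting on the massless scalar propagator,
\begin{align}
&2\eta_{\mu(\rho}\eta_{\sigma)\nu}-\frac{2\eta_{\mu\nu}\eta_{\rho\sigma}}{D-2}
+4\da\,\frac{\partial_{(\mu}\eta_{\nu)(\rho}\partial_{\sigma)}}{\partial^2}
-\frac{4\lambda}{D-2}\,
\frac{\partial_\mu\partial_\nu\eta_{\rho\sigma}+\eta_{\mu\nu}\partial_\rho\partial_\sigma}{\partial^2}
\nonumber\\
&\qquad+\Bigl[8\lambda\,\da+4\lambda^2\Bigl(\da-\frac D{D-2}\Bigr)\Bigr]
\frac{\partial_\mu\partial_\nu\partial_\rho\partial_\sigma}{\partial^4}\;.\label{flat}
\end{align}
Each power of $\lambda$ comes with a longitudinal gauge transformation on one
leg. We therefore look for a longitudinal transformation which maps $\beta=1$
to general $\beta$ on de Sitter. Changing the gauge of a propagator by a
field-dependent transformation is a standard device \cite{DeWitt,MTWlorentz}.
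The work lies in finding the transformation and performing the convolutions
it produces.

\subsection{Integrated Propagators}

For any number $j$ let
\begin{equation}
T\equiv\frac1\eta\,\partial_0\;,\quad L_j\equiv\partial^2+(D-2-2j)T\;,\quad
R_j\equiv L_j^{-1}\;,\quad\nu_j\equiv\frac{D-1}2-j\;.
\end{equation}
The operator $(-\eta)^jL_j(-\eta)^{-j}=L_0-j(D-1-j)/\eta^2$ describes a scalar
of squared mass $j(D-1-j)H^2$ and Hankel index $\nu_j$. In particular,
\begin{equation}
i\Delta_A=\langle R_0\rangle\;,\qquad i\Delta_B=\langle\eta R_1\eta^{-1}\rangle\;,
\qquad i\Delta_C=\langle\eta^2R_2\eta^{-2}\rangle\;.
\end{equation}
From $\partial_0^2=\eta^2T^2+T$ and $[T,\eta^2]=2$, and by partial integration,
\begin{gather}
TL_j=L_{j+1}T\;,\qquad L_j\eta^2=\eta^2L_{j+2}+2(D-3-2j)\;,\label{id1}\\
L_j^*=(-\eta)^{2j}L_j(-\eta)^{-2j}\;,\qquad T^*=-T+\frac{D-1}{\eta^2}\;.\label{id2}
\end{gather}
The first relation is a form of the reflection identities of \cite{TWreflect}.
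It says $[L_j,T]=2T^2$, so that $L_{j+1}L_{j-1}=(L_j-2T)(L_j+2T)=L_j^2$.
Multiplying (\ref{id1}) by inverses, and using $L_j-L_{j+1}=2T$, now gives
\begin{gather}
R_{j+1}T=TR_j\;,\qquad 2TR_j^2=R_{j+1}-R_j\;,\label{id3}\\
\eta^2R_{j+2}=R_j\eta^2+2(D-3-2j)R_{j+1}^2\;.\label{id4}
\end{gather}
For $j=0$ the last relation reads
\begin{equation}
\eta^2R_2\eta^{-2}=R_0+2(D-3)\mathcal B\;,\qquad
\mathcal B\equiv R_1^2\eta^{-2}=\mathcal B^*\;.\label{CminusA}
\end{equation}

The Appendix evaluates the kernels we need as integrals over a boost angle
$\theta$. Let $r=\|\vec x-\vec x'\|$ and
\begin{equation}
y=\frac{r^2-(|\eta-\eta'|-i0)^2}{\eta\eta'}\;,\qquad
y_\theta=y+4\sinh^2\frac\theta2\;,\qquad w=\frac{\eta'}{\eta}\,e^\theta\;.
\end{equation}
For a function $g$, and with $c\equiv\frac{D-1}2-n+\epsilon$, define
\begin{equation}
\{g\}_n\equiv\frac{H^{D-2}}{4\pi^{\frac{D+1}2}}\Bigl(-\frac{\eta\eta'}4\Bigr)^{n}
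\Bigl(\frac{\ell^2}{\eta\eta'}\Bigr)^{\epsilon}
\int_{-\infty}^\infty\!d\theta\;e^{-\frac{D-1}2\theta}\,g\;\frac{\Gamma(c)}{y_\theta^{\,c}}\;.
\label{brace}
\end{equation}
The exponent $\epsilon$ and the length $\ell$ regulate the infrared divergence
that is already present in $i\Delta_A$. Each integral is reduced to its finite
part at $\epsilon=0$ by the rule of section~\ref{infrared}. The results are
$\langle R_j^{n+1}\rangle=\{w^j\}_n/n!$ and
\begin{align}
\Phi_j^{(1)}&\equiv\langle R_\lambda R_j\rangle
=\Bigl\{w^j\,\frac{w^p-1}{p\,(w-1)}\Bigr\}_1\;,&p&=\lambda+1-j\;,\label{Phi1}\\
\Phi_j^{(2)}&\equiv\langle R_\lambda R_j^2\rangle
=\Bigl\{w^j\,\frac{w^p-1-p(w-1)}{p(p-1)(w-1)^2}\Bigr\}_2\;,&p&=\lambda+2-j\;.\label{Phi2}
\end{align}
The integrands are regular at $w=1$, and limits are understood when a factor
$p$ or $p-1$ in a denominator vanishes. One further kernel occurs,
\begin{equation}
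M\equiv\langle R_\lambda\eta^2R_\lambda^*\rangle=\eta\eta'\,
\Bigl\{e^{\lambda\theta}\!\int_0^1\!dt\;\mathcal Z^{\lambda+1}\,
\frac{\mathcal H(-\lambda-1,-\lambda-1;\zeta)}{\Gamma(c)}\Bigr\}_1\;,\label{master}
\end{equation}
where
\begin{gather}
\mathcal Z=t^2\frac{\eta}{\eta'}+(1-t)^2\frac{\eta'}{\eta}+2t(1-t)\cosh\theta\;,
\qquad\zeta=\frac{t(1-t)\,y_\theta}{\mathcal Z}\;,\\
\mathcal H(b_+,b_-;\zeta)=\frac{\Gamma(c+b_+)\Gamma(c+b_-)}{\Gamma(c+b_++b_-)}\;
{}_2F_1(b_+,b_-;c+b_++b_-;1-\zeta)\;.\label{Hdef}
\end{gather}

\subsection{The Dependence on $\alpha$ and $\beta$}

Write $(u\phi)_\mu\equiv\delta^0_\mu\phi/\eta$. The two gauge transformations
generated by a scalar are $Z\partial=2P$ and $Zu=2N$, with
\begin{equation}
P_{\mu\nu}=\partial_\mu\partial_\nu+\eta_{\mu\nu}T\;,\qquad
N_{\mu\nu}\phi=\delta^0_{(\mu}\partial_{\nu)}\Bigl(\frac\phi\eta\Bigr)
+\eta_{\mu\nu}\frac\phi{\eta^2}\;.
\end{equation}
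Their traces are $\tr P=L_{-1}$ and $\tr N=-T+(D+1)/\eta^2$. The ghost operator
$Q\equiv Q_1=Q^*$ acts as $L_0$ on $\xi_i$ and as $\eta L_1\eta^{-1}$ on
$\xi_0$. With (\ref{id1}) and (\ref{id2}) this gives $Q\partial=\partial L_0$
and $Qu=uL_1^*$. Because $\tr Z=-2\partial^*-4u^*$, it follows that
\begin{equation}
\tr Z\,Q^{-n}=-2R_0^n\,\partial^*-4R_1^n\,u^*\;.\label{trZ}
\end{equation}

We begin with $\beta=1$. This is the case solved in \cite{Glavan}, and we need
it in operator form. Equation (\ref{kinetic}) implies
$\mathcal D_{\alpha1}Z=-F_1^*Q/\alpha$, and hence $F_1G_{11}=-Q^{-1}Z^*$. Acting
with $\mathcal D_{\alpha1}=\mathcal D_{11}+\frac{\da}{\alpha}F_1^*F_1$ then
verifies that
\begin{equation}
G_{\alpha1}=G_{11}-\da\,ZQ^{-2}Z^*\;.\label{Galpha}
\end{equation}
Its trace follows from (\ref{simple}), (\ref{CminusA}) and (\ref{trZ}),
\begin{equation}
(\tr\,G_{\alpha1})_{\rho\sigma}=-\frac{4\eta_{\rho\sigma}}{D-2}R_0
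+\frac{8E_{\rho\sigma}}{D-2}\mathcal B
+4\da\bigl(R_0^2P^*_{\rho\sigma}+2R_1^2N^*_{\rho\sigma}\bigr)\;.\label{trG}
\end{equation}
To take the second trace we use $E^\mu_{\ \mu}=2$, $(\tr P)^*=L_0+2T^*$ and
$(\tr N)^*=T+2/\eta^2$. By (\ref{id3}) we also have $2R_1^2T=R_1-R_0$ and
$2R_0^2T^*=R_1^*-R_0$. The result is
\begin{equation}
Y\equiv\tr\,G_{\alpha1}\tr^*=-4\Bigl(\da+\frac D{D-2}\Bigr)R_0
+4(D-1)\gamma\,\mathcal B+4\da\,\Sigma\;,\label{Y}
\end{equation}
where
\begin{equation}
\Sigma\equiv R_1+R_1^*\;,\qquad\gamma\equiv\frac4{D-1}\Bigl(\da+\frac1{D-2}\Bigr)\;.
\end{equation}

Now let $\beta\ne2$ be arbitrary. The key fact is that the gauge condition
maps longitudinal transformations to gradients,
\begin{equation}
F_\beta P=\frac12\,\partial\bigl(L_0-\delta\beta\,L_{-1}\bigr)
=\frac{2-\beta}2\,\partial L_\lambda\;.\label{key}
\end{equation}
Changing $\beta$ thus introduces a single new scalar, of squared mass
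$\lambda(D-1-\lambda)H^2$. Define
\begin{equation}
S\equiv1+\lambda PR_\lambda\tr\;,\qquad S^{-1}=1-\delta\beta\,PR_0\tr\;.
\end{equation}
The inverse follows from $\tr P=L_{-1}$ and
$\lambda(L_0-\delta\beta L_{-1})=\delta\beta L_\lambda$. Gauge invariance gives
$\mathcal ES=\mathcal E$, and (\ref{key}) gives $F_\beta S=F_1$. Therefore
$S^*\mathcal D_{\alpha\beta}S=\mathcal D_{\alpha1}$, and
\begin{equation}
G_{\alpha\beta}=SG_{\alpha1}S^*=G_{\alpha1}+\lambda PR_\lambda\tr\,G_{\alpha1}
+\lambda\bigl(PR_\lambda\tr\,G_{\alpha1}\bigr)^*
+\lambda^2PR_\lambda YR_\lambda^*P^*\;.\label{Gexact}
\end{equation}

By (\ref{trG}), the two middle terms involve only (\ref{Phi1}) and
(\ref{Phi2}). The last term contains convolutions of up to four propagators.
To reduce it, define
\begin{equation}
\mathsf dU\equiv UL_\lambda^*+L_\lambda U^*\;,\qquad\text{so that}\qquad
R_\lambda(\mathsf dU)R_\lambda^*=R_\lambda U+(R_\lambda U)^*\;.\label{ddef}
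\end{equation}
Section~\ref{reduction} proves three identities,
\begin{align}
\mathsf dR_0^2&=2(\lambda+1)R_0-\lambda\Sigma\;,\label{d1}\\
\mathsf dR_1^2&=(\lambda+2)\Sigma-2(\lambda+1)R_0-4\lambda(D-1)\mathcal B\;,\label{d2}\\
\mathsf dU_0&=2(2\lambda+3)\eta^2-4(D+1)(\lambda+1)^2R_0\;,\label{d3}
\end{align}
where $U_0\equiv[(\lambda+1)R_0+(\lambda+2)R_{-1}]\eta^2$. The first two
eliminate $\Sigma$ and $\mathcal B$ from (\ref{Y}),
\begin{gather}
\lambda^2Y=4(D+1)(\lambda+1)^2\,\omega\,R_0
-\bigl[(\lambda+2)\gamma+4\lambda\da\bigr]\mathsf dR_0^2-\lambda\gamma\,\mathsf dR_1^2\;,\\
\omega\equiv\frac{(2-\beta)^2}{D+1}\Bigl[(\lambda+1)\gamma+\lambda(\lambda+2)\da
-\frac{D\lambda^2}{D-2}\Bigr]\;.
\end{gather}
The third trades $R_0$ for the local operator $\eta^2$, which produces $M$.
Taking the kernel of (\ref{Gexact}) gives the graviton propagator,
\begin{equation}
\boxed{\begin{aligned}
i\bigl[{}_{\mu\nu}\Delta_{\rho\sigma}\bigr]={}&i\bigl[{}_{\mu\nu}\Delta^0_{\rho\sigma}\bigr]
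-4\da\Bigl(\partial_{(\mu}\ob_{\nu)(\rho}\partial'_{\sigma)}\{1\}_1
-N_{\mu\nu}N'_{\rho\sigma}\,\eta^2\{w\}_1\Bigr)\\
&+\lambda P_{\mu\nu}\Psi_{\rho\sigma}(x;x')+\lambda P'_{\rho\sigma}\Psi_{\mu\nu}(x';x)\\
&+P_{\mu\nu}P'_{\rho\sigma}\Bigl[2(2\lambda+3)\,\omega\,M(x;x')-W(x;x')-W(x';x)\Bigr]\;,
\end{aligned}}\label{main}
\end{equation}
with
\begin{align}
\Psi_{\rho\sigma}(x;x')={}&-\frac{4\eta_{\rho\sigma}}{D-2}\Phi_0^{(1)}
+\frac{8E_{\rho\sigma}}{(D-2)\eta'^2}\Phi_1^{(2)}
+4\da\bigl(P'_{\rho\sigma}\Phi_0^{(2)}+2N'_{\rho\sigma}\Phi_1^{(2)}\bigr)\;,\\
W(x;x')={}&\omega\,\eta'^2\bigl[(\lambda+1)\Phi_0^{(1)}+(\lambda+2)\Phi_{-1}^{(1)}\bigr]\nonumber\\
&+\bigl[(\lambda+2)\gamma+4\lambda\da\bigr]\Phi_0^{(2)}+\lambda\gamma\,\Phi_1^{(2)}\;.
\end{align}
It is linear in $\alpha$, so it also covers the exact gauge $\alpha\to0$.

The ghost operator is inverted by the same transformation. We have
$SZ=Z(1+\frac\lambda2\partial R_\lambda\tr Z)$ and $F_\beta SZ=Q$. Hence
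$Q_\beta^{-1}=(1+\frac\lambda2\partial R_\lambda\tr Z)Q^{-1}$, and (\ref{trZ}) gives
\begin{equation}
\boxed{\langle Q_\beta^{-1}\rangle_{\mu\nu}=\ob_{\mu\nu}\,i\Delta_A
-\delta^0_\mu\delta^0_\nu\,i\Delta_B
-\lambda\,\partial_\mu\Bigl[\partial'_\nu\Phi_0^{(1)}+\frac2{\eta'}\delta^0_\nu\,\Phi_1^{(1)}\Bigr]\;.}
\label{ghost}
\end{equation}
Since $Z^*\mathcal D_{\alpha\beta}=-Q_\beta^*F_\beta/\alpha$, the two
propagators obey the Ward identity
$F_\beta G_{\alpha\beta}=-\alpha(ZQ_\beta^{-1})^*$.

\subsection{Checks and Special Gauges}

In the flat limit $T$ and $1/\eta$ vanish, $R_j\to1/\partial^2$, and
$Y\to4(\da-\frac D{D-2})/\partial^2$. Equation (\ref{Gexact}) then reproduces
(\ref{flat}) term by term.

The short distance expansion, which dimensional regularization requires, can
be read off from (\ref{brace}). Set $\vartheta=2\sinh\frac\theta2$, and let
$\sum_mg_m\vartheta^{2m}$ be the even part of
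$e^{-\frac{D-1}2\theta}g(w)\,d\theta/d\vartheta$. Euler's beta integral is
\begin{equation}
\int_{-\infty}^\infty\!d\vartheta\,\frac{\Gamma(c)\,\vartheta^{2m}}{(y+\vartheta^2)^c}
=\Gamma\bigl(m+\tfrac12\bigr)\Gamma\bigl(c-m-\tfrac12\bigr)\,y^{m+\frac12-c}\;.\label{beta}
\end{equation}
So the coefficient of each power $y^{n+m+1-D/2}$ is a known multiple of the
Taylor coefficient $g_m$.

This permits a comparison with \cite{GMPW}. By (\ref{CminusA}), the
convolutions called $K_{AC}$ and $K_{AA}$ there obey
\begin{equation}
K_{AC}-K_{AA}=\frac{2(D-3)}{\eta'^2}\,\Phi_1^{(2)}\Big|_{\lambda=0}
=\frac{2(D-3)}{\eta'^2}\Bigl\{\frac{w^2\ln w-w(w-1)}{(w-1)^2}\Bigr\}_2\;.
\end{equation}
In the normalization of that paper, with $v=\ln(a/a')$, the $m=0$ term gives
\begin{equation}
(E_{AC})_1-(E_{AA})_1=\frac{D-3}{D-4}\Bigl[\frac{\sinh v-v}{\sinh^2(v/2)}-2\Bigr]\;.
\end{equation}
This agrees with the coefficients found there by recursion.

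The double integral $M$ is absent from (\ref{main}) at $\beta=4$ and along the
curve $\omega=0$. A stronger simplification occurs when $\lambda$ is a positive
integer, that is, for $\beta=\frac32,\frac53,\frac74,\dots$ The functions in
(\ref{Phi1}) and (\ref{Phi2}) are then Laurent polynomials in $w$ for
$j=-1,0,1$. The hypergeometric function also terminates,
\begin{equation}
\mathcal H(-\lambda-1,-\lambda-1;\zeta)=\sum_{m=0}^{\lambda+1}
\frac{[(-\lambda-1)_m]^2}{m!}\,\Gamma(c-m)\,(-\zeta)^m\;,\label{finite}
\end{equation}
so the $t$ integrand in (\ref{master}) is a polynomial. Every scalar in
(\ref{main}) and (\ref{ghost}) is then a finite sum of terms $\{w^j\}_n$ with
integer $j$, multiplied by powers of $\eta$ and $\eta'$.

In $D=4$ the series $\sum g_m\vartheta^{2m}$ for such a term is a polynomial,
because $\cosh[(j-\frac32)\theta]/\cosh\frac\theta2$ is a polynomial in
$\vartheta^2$. Equation (\ref{beta}) then performs the integral exactly. At
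separated points both propagators are rational functions of the coordinates,
plus rational multiples of $\ln(\Delta x^2/\ell^2)$, where
$\Delta x^2=\eta\eta'y$.

\subsection{Late Times}

Take real $D>3$, $\alpha\ne0$ and $\vec k\neq0$. We show that
\begin{equation}
\text{all solutions of }\mathcal D_{\alpha\beta}h=0\text{ are bounded as }\eta\to0
\iff\beta<2-\frac2{D-1}\;.\label{window}
\end{equation}
The condition on the right is equivalent to $\lambda>-1$ and $\nu_\lambda>1$.
The coefficient of $\partial_0^2$ in $\mathcal D_{\alpha\beta}$ is that of flat
space, which is invertible by (\ref{flat}). The commutator function therefore
spans all solutions as $\eta'$ and the primed indices vary. So it is enough to
study the two Wightman functions for $\eta\to0$ at fixed $\eta'$.

Everything in (\ref{Gexact}) has a Frobenius expansion in terms
$(-\eta)^p\ln^m(-\eta)$ with real exponents $p$. Call a function {\it regular}
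if its expansion contains only a constant and terms with $p>0$. The indicial
exponents of $L_j$ are $0$ and $2\nu_j$, which implies two facts about
solutions of $L_j\chi=f$.
\begin{enumerate}
\item If $\nu_j>0$ and all exponents of $f$ exceed $-2$, then $\chi$ is regular.
\item If $\nu_j>1$ and $f$ is regular, then $T\chi$ and $P\chi$ are regular.
\end{enumerate}
For the second, apply the first to $L_{j+1}T\chi=Tf$, and note that
$P_{00}=\eta^2T^2$ and $P_{0i}=\eta T\partial_i$. The operator $N\eta^2$ also
preserves regularity.

Suppose that $\lambda>-1$ and $\nu_\lambda>1$. The propagators $i\Delta_A$,
$i\Delta_B$ and $i\Delta_C$ have exponents $(0,D-1)$, $(1,D-2)$ and $(2,D-3)$.
Because $\nu_0>1$ and $\nu_1>0$, the two facts show that the first line of
(\ref{main}), which is $\langle G_{\alpha1}\rangle$, is regular.

Next, $\psi=\langle R_\lambda^*\rangle$ has exponents $2\lambda$ and $D-1$, both
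above $-2$. By the transpose of (\ref{trG}), $G_{\alpha1}\tr^*\psi$ is a
combination of $R_0\psi$, $PR_0^2\psi$, $\mathcal B\psi$ and
$N\eta^2\mathcal B\psi$. The first two are regular. So are the last two, since
the exponents of $R_1\eta^{-2}\psi$ are at least $\min(0,2\lambda)>-2$. Hence
$\langle G_{\alpha1}S^*\rangle$ is regular. Finally, $S$ preserves regularity
by the second fact, so the propagator is bounded.

If $2-\frac2{D-1}\le\beta<2$, then $\nu_\lambda\le1$. By (\ref{key}), $h=P\chi$
is a solution whenever $L_\lambda\chi=0$. For a spatial unit vector
$\vec e\perp\vec k$ we have $e^ie^jh_{ij}=T\chi$. Now $T$ is injective on the
solutions of $L_\lambda$, so $T\chi$ runs over all solutions of
$L_{\lambda+1}$. The index of that operator is $\nu_\lambda-1\le0$. One of its
solutions therefore grows like $a^{2-2\nu_\lambda}$, or like $\ln a$ if
$\nu_\lambda=1$.

If $\beta>2$, then $\lambda<-1$. Acting with $P^*$ on
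$\mathcal D_{\alpha\beta}G_{\alpha\beta}=1$ and using (\ref{key}) gives
\begin{equation}
\partial^*F_\beta\,G_{\alpha\beta}=-2\alpha(1+\lambda)R_\lambda^*P^*\;.
\end{equation}
The kernel on the right behaves like $(-\eta)^{2\lambda}$, while
$\partial^*F_\beta$ lowers exponents by at most two. So the propagator grows at
least like $a^{2/(\beta-2)}$. This completes the proof of (\ref{window}).

\section{Discussion}\label{discussion}

Equations (\ref{main}) and (\ref{ghost}) give the graviton and ghost
propagators throughout the family of \cite{GMPW}, in $D$ dimensions. They
contain the de Sitter counterpart of the $\lambda^2$ term in (\ref{flat}). In
$D=4$ that term carries the structure $(\alpha-3)/(\beta-2)^2$, whose separate
cancellation was checked on flat space \cite{MPW} and cannot be checked at
first order. The same test can now be made on de Sitter. We have not computed
a loop here.

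The main difference from flat space is that $\beta$ also enters the mass of a
scalar. The same happens in de Sitter invariant gauges \cite{Allen,FHL}. In the
present family it makes the late time exponents depend on $\beta$, and it
leads to the threshold (\ref{window}), which is $\beta=\frac43$ in four
dimensions. A finite order expansion about $\beta=1$ cannot locate this
threshold.

The elementary gauges with $\beta\ge\frac32$ lie above the threshold in $D=4$.
At $\beta=\frac32$, for example, there is a pure gauge mode that grows like $a$.
These gauges offer a demanding test of any proposed observable, from which the
powers of $a$ must cancel. For tests that concern secular logarithms, the range
$\beta<\frac43$ is the natural choice, and (\ref{beta}) supplies the singular
terms of the single integrals there.

\section{Appendix: Evaluating the Integrated Propagators}\label{appendix}

We first specify the inverses $R_j$. We then compute their products at fixed
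$\vec k$, return to position space, and prove (\ref{d1})--(\ref{d3}).
Throughout, $d\equiv D-1$ and $k=\|\vec k\|$.

\subsection{Boundary Conditions}\label{contour}

Fix $\vec k\ne0$. Rotate the two branches of the Schwinger-Keldysh contour onto
the line $\eta=-\tau_0-i\tau$, with $\tau_0>0$ and $\tau$ real, as in
\cite{Green}. The homogeneous solutions of $L_j$ are
$(-\eta)^{\nu_j}H^{(1,2)}_{\nu_j}(-k\eta)$. Each decays exponentially at one end
of the line and grows exponentially at the other. Hence $L_j$ has no
polynomially bounded zero mode, and the Green's function built from these two
solutions inverts it on rapidly decreasing functions. The operators $T$ and
$(-\eta)^p$ preserve that space, and partial integration produces no surface
terms. This justifies the operator algebra of section~\ref{solution}.

The branches $\tau>\tau'$ and $\tau<\tau'$ of a kernel continue analytically to
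the two Wightman functions at real times. Ordering them in real time gives the
Feynman propagator. A propagator equation amounts to homogeneous equations for
the two branches, together with jump conditions at $\eta=\eta'$. These are
analytic identities, so they survive the continuation.

\subsection{Boost Integrals}

Introduce an auxiliary Minkowski plane with null coordinates
$z^\pm=-\eta e^{\pm\theta}$ and $z'^\pm=-\eta'$. Then $w=z'^-/z^-$, and the
interval is
\begin{equation}
\Delta z^2=-(z^+-z'^+)(z^--z'^-)=(\tau-\tau')^2+4\eta\eta'\sinh^2\frac\theta2\;.
\end{equation}
The wave operator is
$\Box=-4\partial_+\partial_-=-\partial_0^2-T+\eta^{-2}\partial_\theta^2$. Two
partial integrations in $\theta$ give
\begin{equation}
L_j\int d\theta\,w^{-\nu_j}\phi=\int d\theta\,w^{-\nu_j}(\Box-k^2)\phi\;.\label{lift}
\end{equation}
Define
\begin{equation}
f_n(m^2)\equiv\Bigl(\frac\partial{\partial m^2}\Bigr)^n2K_0\bigl(m\sqrt{\Delta z^2}\bigr)
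=\int_0^\infty\frac{ds}s\,(-s)^n\,e^{-m^2s-\Delta z^2/4s}\;,\label{fn}
\end{equation}
where the integral form holds for ${\rm Re}\,\Delta z^2>0$. Away from $z=z'$,
\begin{equation}
(\Box-m^2)f_n=nf_{n-1}\;,\qquad\frac{\partial f_n}{\partial\Delta z^2}=\frac14f_{n-1}\;.
\label{fprop}
\end{equation}
For fixed $\eta'$ on the contour, $\arg(\eta\eta')$ stays away from $\pm\pi$.
So ${\rm Re}\sqrt{\Delta z^2}$ exceeds a positive multiple of
$|\tau-\tau'|+|\sinh\frac\theta2|$. The $f_n$ therefore decay exponentially in
both variables, uniformly for $m\ge k$. For $n\ge1$ they are continuously
differentiable at $z=z'$.

At fixed $\vec k$ we claim that
\begin{equation}
\langle R_j^{n+1}\rangle=\frac{H^{D-2}(-\eta')^d}{4\pi\,n!}\int d\theta\,w^{-\nu_j}f_n(k^2)\;.
\label{powers}
\end{equation}
For $n=0$ this is a form of Macdonald's product formula \cite{Watson}, and it
can be verified directly. By (\ref{lift}) the right side is annihilated by
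$L_j$ for $\tau\ne\tau'$. The logarithm in $K_0$ gives it the kink
$-\frac12a^{2-D}|\tau-\tau'|$, which produces
$-a^{2-D}\delta(\tau-\tau')=a^{2-D}i\delta(\eta-\eta')$. Higher $n$ follow from
(\ref{fprop}) and the uniqueness of decaying solutions.

To insert a power of $\eta$ we use the usual Feynman parameter for a weak
external field. Let
\begin{equation}
z_t=tz+(1-t)z'\;,\quad e_t=e^{-p_+z_t^+-p_-z_t^-}\;,\quad m_t^2=k^2+4t(1-t)p_+p_-\;,
\end{equation}
with $p_\pm\ge0$. For $n\ge1$, equation (\ref{fprop}) gives
\begin{align}
(\Box-k^2)\bigl[e_tf_n(m_t^2)\bigr]
&=ne_tf_{n-1}+t\,\frac{de_t}{dt}f_{n-1}+4t(1-2t)p_+p_-\,e_tf_n\nonumber\\
&=t^{1-n}\frac d{dt}\bigl[t^ne_tf_{n-1}(m_t^2)\bigr]\;.
\end{align}
Integrating over $t$ yields
\begin{equation}
(\Box-k^2)\int_0^1dt\,t^{n-1}e_tf_n(m_t^2)=e^{-p_+z^+-p_-z^-}f_{n-1}(k^2)\;.\label{feyn}
\end{equation}

Now consider $\langle R_l(-\eta)^{2q}R_j^n\rangle$. By (\ref{powers}), its source
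contains the factor
\begin{equation}
(-\eta)^{2q}w^{-\nu_j}=w^{-\nu_l}(-\eta')^{j-l}(z^+)^{-b_+}(z^-)^{-b_-}\;,
\end{equation}
with $b_+=-q$ and $b_-=j-l-q$. Suppose first that ${\rm Re}\,b_\pm>0$. Since
${\rm Re}\,z^\pm>0$, both powers are superpositions of the exponentials in
(\ref{feyn}). Equations (\ref{lift}) and (\ref{feyn}) then give
\begin{align}
\langle R_l(-\eta)^{2q}R_j^n\rangle={}&\frac{H^{D-2}(-\eta')^{d+j-l}}{4\pi(n-1)!}
\int d\theta\,w^{-\nu_l}\int_0^1dt\,t^{n-1}\nonumber\\
&\times\prod_\pm\int_0^\infty\frac{dp_\pm\,p_\pm^{b_\pm-1}}{\Gamma(b_\pm)}\;e_t\,f_n(m_t^2)\;.
\label{kspace}
\end{align}
Indeed, the right side solves the correct equation for $\tau\ne\tau'$, is
continuously differentiable at $\tau=\tau'$, and decays at both ends.

\subsection{Position Space and the Infrared}\label{infrared}

The Fourier integral over $\vec k$ can diverge at small $k$. A lower cutoff on
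$k$ is the customary remedy \cite{JMPW}, and we use an analytic version of it.
Multiply every kernel by
\begin{equation}
\frac{\Gamma(d/2)}{\Gamma(d/2+\epsilon)}\Bigl(\frac{k\ell}2\Bigr)^{2\epsilon}\;,\label{reg}
\end{equation}
and Fourier transform at large ${\rm Re}\,\epsilon$. At small $k$ the kernels
have expansions in powers and logarithms, so the transform is meromorphic in
$\epsilon$. The {\it finite part} is its average over a small circle around
$\epsilon=0$.

This operation commutes with all our differential operators, and the average
of (\ref{reg}) is one. It therefore preserves the propagator equations on both
legs and the Ward identity. If the circle is held fixed while $D$ and $\beta$
vary slightly, the result is analytic in them. In particular, the limit
$D\to4$ exists at separated points. Changing $\ell$ adds a homogeneous solution.
For $\langle R_0\rangle$ the rule gives the usual $i\Delta_A$, with its
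$\ln(aa')$ term and an additive constant fixed by $\ell$.

The angular average of the plane wave is
$\sum_m(-k^2r^2/4)^m/[m!\,(d/2)_m]$. To do the integrals, we temporarily replace
$(d/2)_m$ by $(d/2+\epsilon)_m$. The regulated transform then acts simply on
Gaussians,
\begin{equation}
e^{-k^2s}\longrightarrow(4\pi s)^{-d/2}\Bigl(\frac{\ell^2}{4s}\Bigr)^\epsilon e^{-r^2/4s}\;.
\label{gauss}
\end{equation}
The replacement has no effect at $\epsilon=0$, so it matters only in the poles.
These come from finitely many terms of the small $k$ expansion, and their polar
parts are polynomials in $r^2$. The finite part of any scalar integral in
section~\ref{solution} is therefore found in three steps.
\begin{enumerate}
\item Continue it from large ${\rm Re}\,\epsilon$.
\item In the polar parts, multiply $r^{2m}$ by $(d/2+\epsilon)_m/(d/2)_m$.
\item Average over the circle.
\end{enumerate}

Since $r^2+\Delta z^2=\eta\eta'y_\theta$, applying (\ref{gauss}) to (\ref{fn})
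and (\ref{powers}) gives $\langle R_j^{n+1}\rangle=\{w^j\}_n/n!$. In
(\ref{kspace}) we also write
\begin{equation}
e^{-4t(1-t)p_+p_-s}=\int\frac{d\varrho}{2\pi i}\,\Gamma(\varrho)\,
\bigl[4t(1-t)p_+p_-s\bigr]^{-\varrho}\;,
\end{equation}
along a vertical line with $0<{\rm Re}\,\varrho<{\rm Re}\,b_\pm$. The integrals
over $s$ and $p_\pm$ give gamma functions. They converge absolutely when
${\rm Re}(\eta\eta')>0$, and other times are reached by analyticity. Using
$z_t^+z_t^-=\eta\eta'\mathcal Z$, what remains is Barnes' integral \cite{DLMF},
\begin{equation}
\int\frac{d\varrho}{2\pi i}\,\Gamma(\varrho)\Gamma(c+\varrho)\,
\frac{\Gamma(b_+-\varrho)\Gamma(b_--\varrho)}{\Gamma(b_+)\Gamma(b_-)}\,\zeta^{-\varrho}
=\mathcal H(b_+,b_-;\zeta)\;.
\end{equation}
We conclude that
\begin{align}
\langle R_l(-\eta)^{2q}R_j^n\rangle=\frac{(\eta\eta')^q}{(n-1)!}\,
\Bigl\{w^j\!\int_0^1\!dt\;&t^{n-1}\,\mathcal Z^q\,\bigl[t+(1-t)w\bigr]^{l-j}\nonumber\\
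&\times\frac{\mathcal H(-q,\,j-l-q;\,\zeta)}{\Gamma(c)}\Bigr\}_n\;.\label{general}
\end{align}
Both sides are analytic in $q$ on any bounded set once ${\rm Re}\,\epsilon$ is
large enough. The restriction on $b_\pm$ can therefore be dropped.

For $q=0$ we have $\mathcal H=\Gamma(c)$. The $t$ integral is then elementary,
and $l=\lambda$ gives (\ref{Phi1}) and (\ref{Phi2}). By (\ref{id2}),
$M=(-\eta')^{-2\lambda}\langle R_\lambda(-\eta)^{2\lambda+2}R_\lambda\rangle$,
which gives (\ref{master}). The residues at $\varrho=-m$ give (\ref{finite}).

Equation (\ref{general}) also evaluates all the convolutions $K$, $J$ and $I$ of
\cite{GMPW}, by taking $n=1$ and $2q=j-l,\ j-l-1,\ j-l-2$. Convolutions with the
invariant measure were evaluated in \cite{MTWdonder}. A different parametrization
of de Sitter diagrams is developed in \cite{Herderschee}.

\subsection{The Reduction Identities}\label{reduction}

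In each case we compute $L_\lambda U^*$ and add its transpose. From
$L_\lambda=L_0-2\lambda T$ and (\ref{id3}),
\begin{equation}
L_\lambda R_0^2=(\lambda+1)R_0-\lambda R_1\;,
\end{equation}
which gives (\ref{d1}).

Next, $(R_1^2)^*=\eta^2\mathcal B$. Equations (\ref{id1}), (\ref{id3}) and
(\ref{CminusA}) give
\begin{align}
L_\lambda\eta^2\mathcal B&=\eta^2\bigl[(\lambda+2)R_1-(\lambda+1)R_2\bigr]\eta^{-2}
+2(D-3-2\lambda)\mathcal B\nonumber\\
&=(\lambda+2)R_1^*-(\lambda+1)R_0-2\lambda(D-1)\mathcal B\;,
\end{align}
which gives (\ref{d2}).

For the last identity let $V=(\lambda+1)R_0\eta^2+(\lambda+2)\eta^2R_1$. The
operator $\eta^2R_1$ is symmetric, so (\ref{id1}) gives
\begin{align}
L_\lambda V^*={}&(2\lambda+3)\eta^2-2(\lambda+1)(\lambda+2)\,\eta^2T(R_0+R_1)\nonumber\\
&+2(D-3-2\lambda)\bigl[(\lambda+1)R_0+(\lambda+2)R_1\bigr]\;.
\end{align}
By (\ref{id2}) and (\ref{id3}), $(\eta^2TR_1)^*=(D-3)R_1^*-\eta^2TR_0$. Hence
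$\eta^2T(R_0+R_1)$ and its transpose sum to $(D-3)\Sigma$, and
\begin{equation}
\mathsf dV=2(2\lambda+3)\eta^2+4(\lambda+1)(D-3-2\lambda)R_0
-2\lambda(\lambda+2)(D-1)\Sigma\;.
\end{equation}
Equation (\ref{id4}) with $j=-1$ shows that $U_0=V-2(\lambda+2)(D-1)R_0^2$.
Combining this with (\ref{d1}) proves (\ref{d3}).

The case $\lambda=0$ checks (\ref{d3}) against (\ref{master}). There
(\ref{master}) gives
$M=\frac13\{\eta^2+\eta'^2+\eta\eta'\cosh\theta\}_1+\frac23\{1\}_2$. The kernel
of $R_0(\mathsf dU_0)R_0$ then reduces (\ref{d3}) to
$\{\eta\eta'\sinh\theta\}_1=(D-1)\{1\}_2$, which is a partial integration in
$\theta$.

\end{document}
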